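\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathbf E}
\newcommand{\Wm}{\mathbf W}
\newcommand{\Dis}{\mathbf D}
\newcommand{\Fi}{\mathbf I}
\newcommand{\Ac}{\mathcal A}
\newcommand{\jj}{\mathbf j}
\newcommand{\ww}{\mathbf w}
\newcommand{\hh}{\mathbf h}
\newcommand{\nn}{\mathbf n}
\newcommand{\Hn}{H^2_{\mathbf n}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Gradient flows with arbitrary concave mobility]{Cahn--Hilliard and thin film equations with arbitrary concave mobility: convergence of minimizing movements and the energy identity}
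\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the minimizing movement scheme for the Cahn--Hilliard energy in a weighted Wasserstein metric converges, along subsequences, to a weak solution of the associated fourth order equation for every degenerate concave mobility $m$. The dimension is arbitrary, the domain need not be convex, and the free energy is subject only to a lower bound on its second derivative. We then prove the chain rule for the energy, and hence the energy identity, when $\int_0 \mathrm ds/(\sqrt s\,m(s))=\infty$, with a corresponding condition at the other end of the range of densities. This covers the classical degenerate Cahn--Hilliard equation and the thin film equation with linear mobility. If the integral is finite, the chain rule is false.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

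We study the problem
\begin{gather}
\partial_tu=-\dv\big(m(u)\D(\Delta u-G'(u))\big)\quad\text{in }(0,\infty)\times\Omega,\label{pde}\\
\nn\cdot\D u=\nn\cdot m(u)\D(\Delta u-G'(u))=0\quad\text{on }(0,\infty)\times\partial\Omega,\qquad u(0)=u_0,\label{bc}
\end{gather}
for a density $0\le u\le M$, where $M\in(0,\infty]$. It includes the degenerate Cahn--Hilliard equation \cite{EG} and the thin film equation \cite{BF}. If the mobility $m$ is concave, \eqref{pde} is formally the gradient flow of
\[
\En[v]=\int_\Omega\Big(\frac12|\D v|^2+G(v)\Big)\dd x
\]
in the transport distance $\Wm$ of \cite{DNS,LM}.

Lisini, Matthes and Savar\'e \cite[Theorem 1]{LMS} proved that the minimizing movement scheme for $\En$ converges to a weak solution. They assume that $\Omega$ is convex, that $m'$ and $mm''$ are bounded, and that the pressure satisfies continuity and growth conditions. By approximating the mobility they also obtain existence, but not convergence of the scheme, when $\sqrt s\,m'(s)\to0$ as $s\downarrow0$, and likewise at a finite $M$. For $m(s)=s^\alpha$ these two results require $\alpha=1$ and $\alpha>1/2$, respectively.

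Murai \cite{Mu} has since removed the convexity of $\Omega$, using regularized mobilities that satisfy an additional structural condition. Gau, Hopf and Liero \cite{GHL} proved the energy-dissipation inequality for limits of the scheme, in fact for a more general system, on convex domains and with $m'$ and $mm''$ bounded; see \cite{KL} for linear mobility. Outside the variational framework, the thin film theory of \cite{DGG,BDGG} in dimensions two and three is developed for $\alpha>1/8$. The energy \emph{identity} requires a chain rule for $\En$. Both \cite{GHL} and Matthes and Pazukhina \cite{MP} record that no such rule is known; according to \cite{MP}, the only fourth order flow for which one has been proved is that of the Fisher information \cite{GST}.

Here we prove convergence of the scheme with no condition on the degenerate mobility beyond concavity. We also determine the degeneracies for which the chain rule holds.

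\subsection{Hypotheses}
The set $\Omega\subset\R^d$, $d\ge1$, is open, bounded, smooth and connected. We fix a mean value $s_0\in(0,M)$ and put
\[
X=\Big\{v\in L^1(\Omega):0\le v\le M,\ \int_\Omega v=s_0|\Omega|\Big\},\qquad
\Hn=\{v\in H^2(\Omega):\nn\cdot\D v=0\text{ on }\partial\Omega\}.
\]
The assumptions on the mobility and the free energy are
\begin{gather}
m:(0,M)\to(0,\infty)\text{ is concave},\qquad m(0+)=0,\qquad m(M-)=0\text{ if }M<\infty;\tag{M}\label{M}\\
G\in C^2(0,M),\qquad G''\ge-C_0(1+1/m).\tag{G}\label{G}
\end{gather}
The pressure is $P(s)=\int_{s_0}^smG''$. The functions $m$, $G$ and $P$ are extended to the finite endpoints by their limits, which may be infinite for $G$ and $P$. We set $\En=+\infty$ outside $H^1(\Omega)$.

The next definition gives a meaning to the field $\sqrt{m(v)}\,\D(\Delta v-G'(v))$ on $\{0<v<M\}$, a set which need not be open.

\begin{definition}\label{def}
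A function $v\in X\cap\Hn$ with $\En[v]<\infty$ has \emph{finite dissipation} if there is $\jj=\jj[v]\in L^2(\Omega;\R^d)$, vanishing outside $\{0<v<M\}$, such that
\begin{equation}\label{defj}
-\int_\Omega(\Delta v-G'(v))\dv(\beta(v)\xi)=\int_\Omega\frac{\beta(v)}{\sqrt{m(v)}}\,\xi\cdot\jj
\end{equation}
for all $\beta\in C_c^\infty(0,M)$ and $\xi\in C_c^\infty(\Omega;\R^d)$. We then put $\Dis[v]=\|\jj\|_{L^2}$. For all other $v\in X$ we put $\Dis[v]=\infty$.
\end{definition}

\subsection{The minimizing movement approximation and its convergence}
Given $\tau>0$, let
\begin{equation}\label{jko}
u_\tau^0=u_0,\qquad u_\tau^n\in\operatorname*{argmin}_{v\in X}\Big\{\frac1{2\tau}\Wm(u_\tau^{n-1},v)^2+\En[v]\Big\},
\end{equation}
and let $\bar u_\tau(t)=u^n_\tau$ for $(n-1)\tau<t\le n\tau$. As in \cite{LMS}, the product $m'(u)\D u$ is understood to vanish outside $\{0<u<M\}$.

\begin{theorem}\label{thm1}
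Assume \eqref{M} and \eqref{G}, and let $u_0\in X$ with $\En[u_0]<\infty$. The scheme \eqref{jko} is solvable for every $\tau>0$. For any choice of minimizers, every sequence $\tau\downarrow0$ has a subsequence for which there is a curve
\[
u\in L^3_\loc([0,\infty);\Hn)\cap C_w([0,\infty);H^1(\Omega))\cap{\rm AC}^2_\loc([0,\infty);(X,\Wm)),\qquad u(0)=u_0,
\]
with the following properties.
\begin{enumerate}[\rm(a)]
\item $\bar u_\tau(t)\to u(t)$ weakly in $H^1$ for every $t$, and $\En[\bar u_\tau(t)]\to\En[u(t)]$ for a.e.\ $t$. For every $T$, $\bar u_\tau\to u$ strongly in $L^2(0,T;H^1)$ and weakly in $L^3(0,T;H^2)$.
\item $m(u)\Delta u$ and $P(u)$ belong to $L^2_\loc([0,\infty);W^{1,1})$, and $m'(u)\Delta u\,\D u\in L^2_\loc([0,\infty);L^1)$. The flux
\begin{equation}\label{flux}
J:=\sqrt{m(u)}\,\jj[u]=\D(m(u)\Delta u)-m'(u)\Delta u\,\D u-\D P(u)
\end{equation}
satisfies $\iint(u\,\partial_t\zeta+J\cdot\D\zeta)=0$ for all $\zeta\in C^\infty_c((0,\infty)\times\overline\Omega)$. In particular, if $\nn\cdot\D\zeta=0$ on $\partial\Omega$, then
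\begin{equation}\label{weak}
\iint u\,\partial_t\zeta=\iint\Delta u\,\big(m(u)\Delta\zeta+m'(u)\D u\cdot\D\zeta\big)-\iint P(u)\Delta\zeta .
\end{equation}
\item For $s=0$ and for a.e.\ $s>0$, and for all $t\ge s$,
\begin{equation}\label{edi}
\En[u(t)]+\int_s^t\Dis[u(r)]^2\dd r\le\En[u(s)].
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{weak} is the weak formulation of \cite{LMS}, so Theorem \ref{thm1} extends both existence theorems of that paper. It applies for instance to
\[
\partial_tu=-\dv(u^\alpha\D\Delta u)+\kappa\Delta u^\beta
\]
for every $\alpha\in(0,1]$, provided that $\kappa\beta\ge0$ or $1\le\beta\le1+\alpha$. It also applies to mobilities that vanish only logarithmically.

\subsection{The chain rule and the energy identity}
The relevant condition on the degeneracy is
\begin{equation}\tag{C}\label{C}
\int_0^{s_0}\frac{\mathrm ds}{\sqrt s\,m(s)}=\infty,\qquad\text{and}\quad\int_{s_0}^M\frac{\mathrm ds}{\sqrt{M-s}\,m(s)}=\infty\quad\text{if }M<\infty .
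\end{equation}
When densities can be unbounded, we add a growth condition:
\begin{equation}\tag{M$_\infty$}\label{Minf}
\text{if $M=\infty$ and $d\ge2$, then }\ C^{-1}s^\alpha\le m(s)\le Cs^\alpha\ \text{ for $s\ge1$, with some }\alpha\in(\tfrac12,1].
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{M}, \eqref{G}, \eqref{C} and \eqref{Minf}. Let $v:[0,T]\to X$ be weakly continuous, with $\sup_t\En[v(t)]<\infty$ and $\int_0^T\Dis[v]^2<\infty$. Suppose that $\partial_tv+\dv(\sqrt{m(v)}\,\ww)=0$ with no-flux boundary conditions, where $\ww\in L^2((0,T)\times\Omega;\R^d)$. Then
\begin{equation}\label{chain}
\En[v(t)]-\En[v(s)]=-\int_s^t\!\!\int_\Omega\ww\cdot\jj[v]\qquad\text{for all }0\le s\le t\le T .
\end{equation}
Consequently, every limit $u$ in Theorem \ref{thm1} belongs to $C([0,\infty);H^1)$ and satisfies \eqref{edi} with equality for all $s\le t$. It is a curve of maximal slope, in the sense that
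\[
-\frac{\mathrm d}{\mathrm dt}\En[u(t)]=|u'|^2(t)=\Dis[u(t)]^2\quad\text{for a.e. }t,
\]
where $|u'|$ is the metric derivative. Moreover, $\bar u_\tau(t)\to u(t)$ strongly in $H^1$ for every $t$.
\end{theorem}

Taking $\ww=\jj[v]$ gives the energy identity for every solution with bounded energy and square integrable dissipation, however it was constructed. Condition \eqref{C} is necessary for the chain rule.

\begin{theorem}\label{thm3}
Assume \eqref{M}, and suppose that \eqref{C} fails. Let $\Omega=(-1,1)$ and $G=0$. For a suitable mean value $s_0$ there is a pair $(v,\ww)$ as in Theorem \ref{thm2} with
$|\frac{\mathrm d}{\mathrm dt}\En[v(t)]|>\Dis[v(t)]\,\|\ww(t)\|_{L^2}$ for all $t\in(0,T)$.
In particular \eqref{chain} is false, and $\Dis$ is not an upper gradient for $\En$.
\end{theorem}

\begin{remark}\upshape
For $m(s)=s^{\alpha_0}(1-s)^{\alpha_1}$, condition \eqref{C} means $\alpha_0,\alpha_1\ge1/2$. For $m(s)=s^\alpha$, Theorem \ref{thm2} applies if $\alpha>1/2$, and also if $\alpha=1/2$ and $d=1$; Theorem \ref{thm3} applies if $\alpha<1/2$. Two questions are not settled here. One is whether \eqref{Minf} can be dropped. The other is whether the particular curves produced by \eqref{jko} satisfy the energy identity when \eqref{C} fails; the curve in Theorem \ref{thm3} is not a solution of \eqref{pde}.
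\end{remark}

\subsection{Key ideas of the proofs}
In \cite{LMS} the equation is derived by flow interchange, which is the source of the bounds on $m'$ and $mm''$. We perturb the whole transport path between two steps of the scheme instead. The path is first mollified on a scale $r$ with $\tau\ll r\ll\sqrt\tau$. Then a flux is added which is supported where the density stays away from $0$ and $M$. This identifies the limiting flux in the sense of Definition \ref{def}.

To reach \eqref{weak} we show that $m'(u)\Delta u\,\D u$ is integrable, although we have no bound on $\D m(u)$. The main test field is a multiple of $\D u/|\D u|$, in the spirit of the $BV$ estimate of Brezis and Kinderlehrer for the obstacle problem \cite{BK}. A second test field, nonlinear in $\Delta u$, makes the estimate work in all dimensions.

A similar pair of test fields gives a weighted inequality of the type introduced by Bernis \cite{Be}. Its known extensions to higher dimensions \cite{Gr,LN} do not cover the weights $s^\alpha$ with $\alpha\le1$ in the quadratic case needed here. The chain rule follows by cutting off the energy near the degenerate values of the density. Condition \eqref{C} is what allows the cutoff to be removed.

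Two ingredients are borrowed from recent work. The $H^2$ bound in terms of the metric slope follows \cite{GHL,HHL}, and De Giorgi's interpolant is used for \eqref{edi} as in \cite{KL,GHL}.

Section \ref{s2} fixes the setting. Section \ref{s3} contains the estimates for functions of finite dissipation. Theorem \ref{thm1} is proved in Section \ref{s4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Basic assumptions and notation}
From now on \eqref{M} and \eqref{G} are in force. Constants $C,c>0$ may depend on $\Omega,m,G,s_0$ and on an upper bound for the energy of the functions involved. Integrals without a domain are over $\Omega$, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. We write $\mathbf S^h$ for the Neumann heat semigroup.

If $M<\infty$, the hypotheses are invariant under the \emph{reflection} $v^*=M-v$, $m^*(s)=m(M-s)$, $G^*(s)=G(M-s)$. A star marks the reflected version of any quantity.

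Let $\omega(s)=\min\{s,M-s\}$. By concavity, $m\le C(1+s)$ and $1/m\le C(1+1/\omega)$. A family of \emph{standard cutoffs} consists of functions $\chi\in C_c^\infty(0,M)$ with $0\le\chi\le1$ and $|\chi'|\le C/\omega$, which are eventually equal to $1$ on each compact subset of $(0,M)$.

For $v\in X\cap\Hn$ we write
\[
p=|\D v|,\qquad f=\Delta v,\qquad q=\frac{p^2}{2v},\qquad\nu=\frac{\D v}p,\qquad v_{\nu\nu}=\nu\cdot\D^2v\,\nu .
\]
Up to null sets, $\{p=0\}$ contains $\{v=0\}$ and $\{v=M\}$, and $\D^2v=0$ on it. All quotients are set to zero there.

\subsection{Weighted transport distances}
Consider non-negative measures $\rho$ on $\overline\Omega$ of mass $s_0|\Omega|$, with density at most $M$ if $M<\infty$. Let $\rho^a$ be the density and $\rho^s$ the singular part of $\rho$. Put $m[\rho]=m(\rho^a)\,\mathrm dx+m_\infty\rho^s$, where $m_\infty=\lim_{s\to\infty}m(s)/s$; the second term is absent if $M<\infty$. For a vector measure $J$ on $\overline\Omega$, the action is
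\[
\Ac(\rho,J)=\int_{\overline\Omega}\Big|\frac{\mathrm dJ}{\mathrm dm[\rho]}\Big|^2\mathrm dm[\rho]\quad\text{if }J\ll m[\rho],\qquad\Ac(\rho,J)=\infty\quad\text{otherwise}.
\]
A \emph{path} on $[0,T]$ is a family $(\rho_t,J_t)$ such that $\rho_t$ is weakly continuous, $\int_0^T\Ac(\rho_t,J_t)\dd t<\infty$, and $\frac{\mathrm d}{\mathrm dt}\int\phi\dd\rho_t=\int\D\phi\cdot\mathrm dJ_t$ in distributions for all $\phi\in C^1(\overline\Omega)$. Then $\Wm(v_0,v_1)^2$ is the infimum of $T\int_0^T\Ac\dd t$ over paths from $v_0$ to $v_1$.

We use the following facts from \cite{DNS,LM}. They are unaffected by confining the paths to $\overline\Omega$, since this constraint is preserved by weak limits and by concatenation.
\begin{itemize}
\item $\Wm$ is a distance with values in $[0,\infty]$. It is weakly lower semicontinuous, and convergence in $\Wm$ implies weak convergence.
\item $\Ac$ is convex and weakly lower semicontinuous, and $|J|(\overline\Omega)^2\le C\Ac(\rho,J)$.
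\item For continuous $\phi\ge0$, the map $\rho\mapsto\int\phi\dd m[\rho]$ is weakly upper semicontinuous.
\end{itemize}

\begin{lemma}\label{lem:paths}
Let $(\rho^k,J^k)$ be paths on $[0,T]$ with bounded total action, and let $\rho^k_t\rightharpoonup v(t)\in X$ for all $t$. Along a subsequence, $J^k_t\dd t\rightharpoonup\sqrt{m(v)}\,\ww\dd x\dd t$, where $\ww=0$ on $\{m(v)=0\}$. The limit is a path, and for $s<t$
\[
\int_s^t\|\ww\|_2^2\le\liminf_k\int_s^t\Ac(\rho^k,J^k).
\]
In particular, every ${\rm AC}^2$ curve $v$ in $(X,\Wm)$ has a flux $\sqrt{m(v)}\,\ww$ with $\|\ww(t)\|_2\le|v'|(t)$ a.e.
\end{lemma}

\begin{proof}
For continuous $\xi$ we have $|\int_s^t\!\int\xi\cdot\mathrm dJ^k|^2\le\int_s^t\Ac(\rho^k,J^k)\cdot\int_s^t\!\int|\xi|^2\mathrm dm[\rho^k]$. Pass to the limit by upper semicontinuity, and apply the Riesz representation theorem. For the last claim, join the values of $v$ on finer and finer time grids by nearly optimal paths.
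\end{proof}

\subsection{The energy and dissipation functionals}
Let $H''=1+1/m$ with $H(s_0)=H'(s_0)=0$. Then $H$ is continuous up to the finite endpoints, $0\le H\le C(1+s^2)$, and $G_0:=G+C_0H$ is convex. Since $\|v\|_2^2\le\eps\|\D v\|_2^2+C_\eps$ on $X$, the energy is bounded below and its sublevels are bounded in $H^1$. By Fatou's lemma, $\int G(v)$ is lower semicontinuous in $L^2$. Hence the sublevels of $\En$ are compact in $L^2$.

Put $\Fi[v]=\int H''(v)|\D v|^2$. Lemma \ref{lem:LV} and elliptic regularity give, for $v\in X\cap\Hn$,
\begin{equation}\label{LV}
\|p^2/\omega(v)\|_2\le C\|v\|_{H^2},\qquad\Fi[v]+\|v\|_{H^2}\le C(1+\|f\|_2).
\end{equation}
In particular, $p\in L^4$ on every set where $v$ is bounded.

\begin{lemma}\label{lem:D}
Let $v\in X\cap\Hn$ have finite energy. Then $\Dis[v]$ is the least constant such that
\begin{equation}\label{dual}
-\int(f-G'(v))\dv(\beta(v)\xi)\le\Dis[v]\,\big\|\beta(v)\xi/\sqrt{m(v)}\big\|_2
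\end{equation}
for all $\beta,\xi$ as in Definition \ref{def}. If $\Dis[v]<\infty$ and $\beta$ is Lipschitz with compact support in $(0,M)$, then $\beta(v)f\in W^{1,4/3}(\Omega)$ and
\begin{equation}\label{g}
\D(\beta(v)f)=\beta'(v)f\,\D v+\beta(v)g,\qquad g:=\frac{\jj}{\sqrt{m(v)}}+G''(v)\D v .
\end{equation}
\end{lemma}

\begin{proof}
Clearly \eqref{defj} implies \eqref{dual}. Conversely, suppose \eqref{dual} holds with a finite constant. For each $\beta$, the Riesz theorem gives a field $\jj_\beta$ on $\{\beta(v)\ne0\}$ that satisfies \eqref{defj} and has norm at most that constant. This is \eqref{g} with $\jj_\beta$ in place of $\jj$. If $\beta_2=1$ on the support of $\beta_1$, the product rule for $\beta_1(v)\in W^{1,4}$ and $\beta_2(v)f\in W^{1,4/3}$ shows that $\jj_{\beta_1}$ is a restriction of $\jj_{\beta_2}$. The fields therefore patch together. The same product rule extends \eqref{g} to Lipschitz $\beta$.
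\end{proof}

\section{A priori estimates}\label{s3}
In this section $v$ has finite dissipation, and $K=1+\Dis[v]$.

\subsection{Integration by parts and the $H^2$ bound}
Let $I\subset(0,M)$ be compact. If $\Psi\in W^{1,4/3}\cap L^2$ vanishes outside $\{v\in I\}$, then
\begin{equation}\label{ibp1}
\int\dv(\Psi\D v)=\int(\Psi f+\D v\cdot\D\Psi)=0 .
\end{equation}
If $\xi=a(v,p)\D v\in H^1$, where $a$ is bounded, continuous and zero for $v\notin I$, then
\begin{equation}\label{ibp2}
\int(\D^2v:\D\xi+\xi\cdot g)\le C\|\xi\cdot\D v\|_{W^{1,1}} .
\end{equation}
To see this, take $\beta\in C_c^\infty(0,M)$ equal to $1$ near $I$. The fields $\beta(v)\D v$ and $\xi$ lie in $H^1\cap L^4$ and have zero normal trace. By density they can be integrated by parts against $\Psi$ and $\beta(v)f$, respectively. This gives \eqref{ibp1} and $\int\xi\cdot g=-\int f\dv\xi$. Lemma \ref{lem:bochner} then gives \eqref{ibp2}.

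After multiplication by $\beta(v)$, each of $p$, $q$ and $f$ lies in $W^{1,4/3}\cap L^2$. The functions $\Psi$ below are built from these by Lipschitz operations, so they are admissible and obey the usual chain rule, with $g$ in the role of $\D f$.

\begin{lemma}\label{lem:H2}
We have $\|v\|_{H^2}^{3/2}\le CK$. Moreover, $\Dis$ is lower semicontinuous on sublevels of $\En$ with respect to $L^2$ convergence.
\end{lemma}

\begin{proof}
Take $\Psi=\chi(v)f$ in \eqref{ibp1}, with standard cutoffs $\chi$. The term $\int\chi'(v)p^2f$ tends to zero by \eqref{LV} and dominated convergence. By \eqref{G} we obtain $\|f\|_2^2\le\Dis[v]\,\Fi[v]^{1/2}+C_0\Fi[v]$, and \eqref{LV} gives the bound. A sequence with bounded energy and dissipation is therefore bounded in $H^2$. If it converges in $L^2$, it converges weakly in $H^2$ and strongly in $H^1$, and \eqref{dual} passes to the limit.
\end{proof}

\subsection{Integrability of the flux}

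\begin{proposition}\label{prop:L1}
We have
\[
\|m'(v)f\,\D v\|_1+\|m(v)f\|_{W^{1,1}}+\|P(v)\|_{W^{1,1}}\le CK,
\]
and $\sqrt{m(v)}\,\jj=\D(m(v)f)-m'(v)f\,\D v-\D P(v)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $h\ge0$ be Lipschitz with compact support in $(0,M)$. Take $\xi=h(v)\D v/\sqrt{p^2+\eps^2}$ in \eqref{ibp2}. Since $|\D^2v|^2-|\D^2v\,\nu|^2\ge(f-v_{\nu\nu})^2/d$, the limit $\eps\downarrow0$ gives
\begin{equation}\label{kato}
\int\Big(\frac{h\,(f-v_{\nu\nu})^2}{d\,p}+h'p\,v_{\nu\nu}+h\,\nu\cdot g\Big)\le C\int\big(hp+|h'|p^2+h|\D^2v|\big).
\end{equation}
Here $h,h'$ are evaluated at $v$. By \eqref{G},
\begin{equation}\label{nug}
\nu\cdot g\ge|G''|p-\frac{|\jj|}{\sqrt m}-2C_0\Big(1+\frac1m\Big)p .
\end{equation}

\emph{Step 2.} Fix $s_1<M/2$ such that $m$ is increasing on $(0,2s_1]$. We claim that for $0<t\le s_1$
\begin{equation}\label{level}
\frac1t\int_{\{v<t\}}p|f|+\int_{\{t<v<s_1\}}|G''(v)|p\le\frac{CK}{\sqrt{m(t)}} .
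\end{equation}
Let $h(s)=\arctan\sqrt{s/t}$. Then
\[
\theta:=-\frac{sh''}{h'}=\frac12+\frac s{s+t}\in\Big[\frac12,\frac32\Big],\qquad sh'\le h\le\frac\pi2\min\{1,s/t\}^{1/2}.
\]
In particular $h\le\frac\pi2\sqrt{m/m(t)}$ on $(0,2s_1]$. Also $h'\ge1/(4t)$ on $(0,t]$, and $h\ge\pi/4$ on $[t,\infty)$.

Let $\chi$ be a cutoff supported in $[\delta,2s_1]$, equal to $1$ on $[2\delta,s_1]$, with $|\chi'|\le C/s$. Put $\kappa=1/(32d)$. We add \eqref{kato}, with $\chi h$ in place of $h$, to \eqref{ibp1} with
\[
\Psi=\chi(v)h'(v)\Big[\big(\sqrt{vf_+}-\kappa(p+\eps)\big)_+-p\Big],
\]
and let $\eps\downarrow0$. This limit is dominated, because $p/\sqrt{vf}\le1/\kappa$ wherever the positive part is active. On $\{p>0\}$ introduce
\[
z=\frac{vf}{p^2},\qquad y=\frac{v(f-v_{\nu\nu})}{p^2},\qquad\lambda=\sqrt{z_+}.
\]
Using $\D v\cdot\D p=p\,v_{\nu\nu}$, the terms of $\dv(\Psi\D v)$ that do not contain $\chi'$ are $\chi$ times
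\[
\frac{h'p^3}v(z-\theta)\big[(\lambda-\kappa)_+-1\big]-h'p\,v_{\nu\nu}
+1_{\{\lambda>\kappa\}}\Big[\frac{h'p^3}v\Big(\frac\lambda2-\kappa(z-y)\Big)+\frac{vh'}{2\lambda}\,\nu\cdot g\Big].
\]
The term $-h'p\,v_{\nu\nu}$ cancels the corresponding term in \eqref{kato}. Since $h\ge vh'$, we obtain
\begin{equation}\label{sum1}
\int\chi\Big(\frac{h'p^3}v\,\Xi+\ell\,h\,\nu\cdot g\Big)\le C\int(p+q+|\D^2v|)+C\int|\chi'|\,hp\,(|\D^2v|+q+p),
\end{equation}
where $1\le\ell(x)\le1+1/(2\kappa)$ and
\[
\Xi=\frac{y^2}d+(z-\theta)\big[(\lambda-\kappa)_+-1\big]+1_{\{\lambda>\kappa\}}\Big(\frac\lambda2-\kappa z+\kappa y\Big).
\]

We show that $\Xi\ge(1+|z|)/16$. If $\lambda\le\kappa$, then $z\le\kappa^2$ and $\Xi\ge\frac12-z$, which suffices. If $\lambda>\kappa$, then $z=\lambda^2$ and
\[
\Xi\ge\Big[\frac12+(\lambda-1)\Big(\lambda^2+\frac12-\theta\Big)\Big]-2\kappa z-\frac{d\kappa^2}4 .
\]
The bracket is at least $\frac12-(1-\lambda)\lambda^2\ge\frac13$ for $\lambda\le1$, and at least $\frac12+(\lambda-1)(\lambda^2-1)$ for $\lambda\ge1$. In both cases it is at least $(1+z)/8$. The bound follows from the choice of $\kappa$.

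Now let $\delta\downarrow0$. On $\{\delta\le v\le2\delta\}$ we have $|\chi'|hp\le C\sqrt{q/t}$, so this part of the last integral in \eqref{sum1} tends to zero. On $\{v\ge s_1\}$ we have $|\chi'|hp\le C\sqrt q$. By \eqref{LV} and Lemma \ref{lem:H2}, the right-hand side of \eqref{sum1} is thus at most $CK$ in the limit. The negative terms in \eqref{nug} contribute at most
\[
\frac C{\sqrt{m(t)}}\int\big(|\jj|+\sqrt q\big)\le\frac{CK}{\sqrt{m(t)}} .
\]
Hence $\int_{\{v<s_1\}}(h'p|f|+h|G''|p)\le CK/\sqrt{m(t)}$, which implies \eqref{level}.

\emph{Step 3.} Let $t_i=2^{-i}s_1$. On $[t_{i+1},t_i)$, concavity gives $t_im'\le4(m(t_{i+1})-m(t_{i+2}))$. Therefore \eqref{level} yields
\begin{gather*}
\int_{\{v<s_1\}}m'(v)p|f|\le CK\sum_{i\ge0}\frac{m(t_{i+1})-m(t_{i+2})}{\sqrt{m(t_{i+1})}}\le CK,\\
\int_{\{v<s_1\}}m|G''|p=\int_0^{s_1}m'(t)\int_{\{t<v<s_1\}}|G''|p\dd x\dd t\le CK\int_0^{s_1}\frac{m'}{\sqrt m}\le CK .
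\end{gather*}
If $M<\infty$, reflection gives the same bounds near $M$.

On the remaining range $m'$ is bounded, so $\int|m'|p|f|\le CK$ there. For the pressure on this range, use \eqref{kato} and \eqref{nug} with $h=\chi m$. Here $\chi$ is a fixed cutoff if $M<\infty$. If $M=\infty$, we take $\chi=1$ on $[s_1,R]$, supported in $[s_1/2,2R]$, with $|\chi'|\le C/s$, and let $R\to\infty$. In both cases $|h'|\le C$ and $h\le C(1+s)$. Altogether,
\begin{equation}\label{L1}
\int|m'(v)|\,p|f|+\int m(v)|G''(v)|\,p\le CK .
\end{equation}

\emph{Step 4.} The function $\bar P(s)=\int_{s_0}^sm|G''|$ is non-decreasing, and $|P|\le|\bar P|$. Fix $s_2\in(s_0,M)$. The sets $\{v\ge s_0/2\}$ and $\{v\le s_2\}$ have measure at least $c$, because $v$ has mean $s_0$ and is bounded in $L^2$. Apply Poincar\'e's inequality to truncations of $(\bar P(s_0/2)-\bar P(v))_+$ and $(\bar P(v)-\bar P(s_2))_+$. With \eqref{L1} this gives
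\begin{equation}\label{Pbar}
\|\bar P(v)\|_{W^{1,1}}\le CK .
\end{equation}
By dominated convergence the same bound holds for $P(v)$, and $\D P(v)=m(v)G''(v)\D v$.

Finally, take $\beta=(m-\delta)_+$ in \eqref{g}, multiplied by a cutoff at level $1/\delta$ if $M=\infty$. Then $|\beta'|\le|m'|+C$, so \eqref{L1} allows the limit $\delta\downarrow0$. This proves the formula for $\sqrt{m(v)}\,\jj$ and the bound on $m(v)f$.
\end{proof}

\subsection{A weighted inequality of Bernis type}
Put $Q=q+|f|$ and $\hh=|\jj|+p/\sqrt{m(v)}$. Then $\|Q\|_2+\|\hh\|_2\le CK$.

\begin{lemma}\label{lem:master}
Let $k\in C^1(0,M)$ be positive and bounded, with $\sigma(s):=1+2sk'(s)/k(s)\in(0,1]$. Let $A:[0,\infty)\to[0,\infty)$ be concave, bounded, Lipschitz and piecewise $C^1$, with $A(0)=0$. Then
\begin{equation}\label{master}
\int k\sigma\big[A(Q)Q^2+A(q)|\D^2v|^2\big]\le C\int kA(Q)\Big[\frac{p\,\hh}{\sqrt m}+\frac{p^2}\sigma\Big],
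\end{equation}
where $k,\sigma,m$ are evaluated at $v$. The constant does not depend on $k$ or $A$, and the left-hand side is finite.
\end{lemma}

\begin{proof}
Let $B(t)=tA(t)-\frac12\int_0^tA$ for $t\ge0$, extended as an odd function. By concavity, for $t\ge0$,
\[
0\le tA'\le A,\qquad B'=\tfrac12A+tA'\in[0,\tfrac32A],\qquad\tfrac12tA\le B\le\tfrac34tA .
\]
With standard cutoffs $\chi$, we add \eqref{ibp2} for $\xi=\chi kA(q)\D v$ to \eqref{ibp1} for $\Psi=\chi k(B(f)-B(q))$. The terms containing $\chi'$ are bounded by a constant, depending on $k$ and $A$, times $|\chi'|p^2(|\D^2v|+q+p)$. They vanish in the limit by \eqref{LV}, and we omit them.

We have $k'p^2=(\sigma-1)kq$ and $v\,\D q=\D^2v\,\D v-q\,\D v$. Write $Y=v_{\nu\nu}-q$ and $Z=|\D^2v-q\,\nu\otimes\nu|$. Then $|Y|\le Z$ and $|\D^2v|^2=Z^2+2qY+q^2$. With $A,A'$ evaluated at $q$,
\begin{align*}
\D^2v:\D\xi&\ge\chi k\big[A|\D^2v|^2+(\sigma-1)qA\,v_{\nu\nu}+2qA'v_{\nu\nu}Y\big],\\
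\dv(\Psi\D v)&=\chi k\big[\Pi-2qB'(q)Y+B'(f)\,\D v\cdot g\big],
\end{align*}
where $\Pi=(B(f)-B(q))(f-(1-\sigma)q)$. By the choice of $B$, the terms without $g$ add up to $\chi k$ times
\begin{equation}\label{quad}
A\,(Z^2+\sigma q^2+\sigma qY)+2qA'Y^2+\Pi\ \ge\ \tfrac12A\,(Z^2+\sigma q^2)+\Pi .
\end{equation}

The product $\Pi$ can be negative only if $f=(1-\sigma)q+r\sigma q$ with $0<r<1$. Then $f\ge rq$, so $B(f)\ge\frac12r^2qA(q)$, and
\[
-\Pi\le r\big(\tfrac34-\tfrac12r^2\big)\sigma q^2A(q)\le\tfrac38\,\sigma q^2A(q).
\]
If $|f|\ge2q$, then $B(q)\le\frac38|f|A(|f|)$, and hence $\Pi\ge\frac1{16}f^2A(|f|)$. It follows that \eqref{quad} is at least $c\,\sigma[A(Q)Q^2+A(q)|\D^2v|^2]$.

The terms with $g$ are $\chi k(A(q)+B'(f))\,\D v\cdot g$. Here $0\le A(q)+B'(f)\le\frac52A(Q)$, and $\D v\cdot g\ge-C(p\,\hh/\sqrt m+p^2)$ by \eqref{G}. Finally, the right-hand side of \eqref{ibp2} is at most
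\[
C\int kA(q)\,p\,(p+q+|\D^2v|)\le\eps\int k\sigma A(q)(q^2+|\D^2v|^2)+C_\eps\int kA(q)\frac{p^2}\sigma .
\]
The first integral on the right is finite because $k$ and $A$ are bounded. For small $\eps$ it can be absorbed, and \eqref{master} follows.
\end{proof}

We will also use the following consequence of the embedding $W^{1,1}\subset L^{d/(d-1)}$ and the bound $|\{v>R\}|\le C/R$:
\begin{equation}\label{tail}
\|F\|_1\le\int_{\{v\le R\}}|F|+CR^{-1/d}\|F\|_{W^{1,1}}\qquad(F\in W^{1,1}(\Omega),\ R>0).
\end{equation}

\begin{lemma}\label{lem:cont}
If $v_n\to v$ in $L^2$, and $\En[v_n]$ and $\Dis[v_n]$ are bounded, then $\En[v_n]\to\En[v]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:H2}, $v_n\to v$ in $H^1$. It remains to show that $G(v_n)$ is equi-integrable. If $s\le s_0$, or if $M<\infty$, then $|s-r|\le Cm(r)$ for $r$ between $s$ and $s_0$. Taylor's formula then gives $|G(s)|\le C(1+|\bar P(s)|)$, and \eqref{Pbar} applies.

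If $M=\infty$ and $s>s_0$, the convexity of $G_0$ gives $|G(s)|\le C(1+s^2)+s|G'(s)|$. So it suffices to bound $G'(v_n)$ in $L^2(\{v_n>s_0\})$. We drop the index $n$ and let constants depend on $K$.

Choose $b\in(0,\frac12)$ with $H^1\subset L^{5-6b}$. Apply Lemma \ref{lem:master} with $k=(1+s)^{-b}$ and $A(t)=\min\{t,\sqrt t,N\}$, and let $\mathcal Y=\int kA(Q)Q^2$. We have $\sigma\ge1-2b$, $p^2/m\le C(1+v)Q$ and $A(Q)^2Q\le(A(Q)Q^2)^{4/5}$. The inequalities of H\"older and Young give
\[
\mathcal Y\le C\|\hh\|_2\,\mathcal Y^{2/5}\Big(\int(1+v)^{5-6b}\Big)^{1/10}+\frac12\mathcal Y+C\int(1+v)^{5/2-b}.
\]
Since $5/2-b\le5-6b$, we get $\mathcal Y\le C$. Letting $N\to\infty$ yields $\int_{\{v\le s_0\}}Q^{5/2}\le C$.

Now let $\mu=f-G'(v)$ and $F=\chi(v)\min\{\mu^2,N\}$, where the smooth function $\chi$ increases from $0$ at $s_0/2$ to $1$ at $s_0$. By \eqref{g} and a cutoff at large levels, $F\in W^{1,1}$ and
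\[
|\D F|\le C(1+Q^{5/2})1_{\{v\le s_0\}}+C\sqrt F\,|\jj| .
\]
Also $\int_{\{v\le R\}}F\le C_R$. For large $R$, \eqref{tail} gives $\|F\|_1\le C$ uniformly in $N$. Hence $\mu$, and therefore $G'(v)$, is bounded in $L^2(\{v>s_0\})$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s4}

\subsection{Variations of a path}
Fix an open set $\mathcal O\Subset\Omega$. Let $\eta(y)=c_d(1-|y|^2)_+^{4d+5}$ have integral one, and put $\eta_r=r^{-d}\eta(\cdot/r)$. Distinguishing whether $1-|y|^2$ exceeds $r^{1/4}$, we find
\begin{equation}\label{eta}
|\D\eta_r|\le C(r^{-5/4}\eta_r+1)\qquad(0<r<1).
\end{equation}
A superscript $r$ denotes convolution with $\eta_r$ on $\mathcal O$. In this subsection constants may depend on $\mathcal O$.

\begin{lemma}\label{lem:T}
For small $r$ there are linear operators $T_r$ on scalar and vector measures on $\overline\Omega$, which coincide on $\mathcal O$ with convolution by $\eta_r$. They map paths to paths, and $\Ac(T_r\rho,T_rJ)\le(1+Cr)\Ac(\rho,J)$. For $v\in X\cap\Hn$ of finite energy,
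\[
\Wm(v,T_rv)\le Cr^2\,\Fi[v]^{1/2},\qquad\En[T_rv]\le\En[v]+Cr^2\,\Fi[v].
\]
\end{lemma}

\begin{proof}
Let $d\ge2$, and let $\phi\in C_c^\infty(\Omega)$ equal $1$ near $\overline{\mathcal O}$. For each $i$ choose $l\ne i$ and put $\mathbf b_i=\partial_l(\phi x_l)e_i-\partial_i(\phi x_l)e_l$. This field is divergence free, and equals $e_i$ near $\overline{\mathcal O}$. Let $\Phi_z$ be the time-one flow of $\sum z_i\mathbf b_i$. It preserves $\Omega$ and Lebesgue measure, and for small $z$ it is the translation by $z$ near $\overline{\mathcal O}$. Define
\[
T_r\rho=\int_{\R^d}(\Phi_{ry})_\#\rho\ \eta(y)\dd y,\qquad T_rJ=\int_{\R^d}(\Phi_{ry})_\#(\D\Phi_{ry}\,J)\,\eta(y)\dd y .
\]
The claims about paths follow from a change of variables, the bound $|\D\Phi_{ry}|\le1+Cr$ in operator norm, and the convexity of $\Ac$.

Put $v_z=v\circ\Phi_{-z}$. Then $\partial_rT_rv+\dv L_r=0$, where $L_r=\sum_i\mathbf b_i\int y_i\eta(y)v_{ry}\dd y$. We have $y_i\eta=-\partial_i\tilde\eta$ for a function $0\le\tilde\eta\le\eta$. Integrating by parts in $y$ gives $|L_r|\le Cr\,T_r|\D v|$. Also $|\D T_rv|\le C\,T_r|\D v|$. Since $(s,a)\mapsto H''(s)a^2$ is convex, Jensen's inequality gives
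\[
\int H''(T_rv)\,(T_r|\D v|)^2\le\Fi[v].
\]
Thus $\Ac(T_rv,L_r)\le Cr^2\Fi[v]$, which proves the bound on the distance. Differentiating $\int H(T_rv)$ in $r$, first with $H''$ truncated, we also obtain $\int H(v)-\int H(T_rv)\le Cr^2\Fi[v]$.

Next, $\int G_0(T_rv)\le\int G_0(v)$ by convexity. Finally, a change of variables shows that $z\mapsto\|\D v_z\|_2^2$ is smooth, with second derivatives bounded by $C\|\D v\|_2^2$ near $0$. As $\eta$ is even, $\|\D T_rv\|_2^2\le(1+Cr^2)\|\D v\|_2^2$. This proves the bound on the energy.

If $d=1$, extend $\rho$ evenly and $J$ oddly across the endpoints, and let $T_r$ be convolution with $\eta_r$. The same argument applies, with translations in place of $\Phi_z$.
\end{proof}

For $\beta\in C_c^\infty(0,M)$ and $\xi\in C_c^\infty(\mathcal O;\R^d)$, write
\[
\mathcal L_\xi(\rho,J)=\int_{\mathcal O}\frac{\beta(\rho)}{m(\rho)}\Big(J\cdot\xi+\frac12\beta(\rho)|\xi|^2\Big),\qquad
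\mathcal N_\xi(v)=\int_{\mathcal O}(\Delta v-G'(v))\dv(\beta(v)\xi).
\]

\begin{lemma}\label{lem:var}
Let $(\rho_t,J_t)$ be a path on $[0,\tau]$ from $v_0$ to $v_1$, both in $X\cap\Hn$ and of finite energy. Put
\[
r=\tau^{2/3},\qquad a^2=\frac1\tau\int_0^\tau\Ac(\rho_t,J_t)\dd t,\qquad\mathcal K=1+a^2+\|v_0\|_{H^2}^2+\|v_1\|_{H^2}^2 .
\]
For small $\tau$ there is $\tilde v\in X$ such that
\begin{align*}
\frac{\Wm(v_0,\tilde v)^2}{2\tau^2}&\le\frac{a^2}2+\frac1\tau\int_0^\tau\mathcal L_\xi(\rho_t^r,J_t^r)\dd t+C\tau^{1/6}\mathcal K,\\
\frac{\En[\tilde v]-\En[v_1]}\tau&\le\mathcal N_\xi(v_1^r)+C\tau^{1/6}\mathcal K .
\end{align*}
The constant and the required smallness of $\tau$ depend on $\mathcal O$, $\beta$ and $\|\xi\|_{C^2}$, but not on the path.
\end{lemma}

\begin{proof}
The pair
\[
\tilde\rho_t=T_r\rho_t-t\dv(\beta(\rho^r_t)\xi),\qquad
\tilde J_t=T_rJ_t+\beta(\rho_t^r)\xi-t\,\beta'(\rho_t^r)(\dv J^r_t)\,\xi
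\]
solves the continuity equation. It differs from $(T_r\rho_t,T_rJ_t)$ only on $S_t=\{x\in\mathcal O:\rho_t^r(x)\in\operatorname{supp}\beta\}$. Note that $\tau r^{-5/4}=\tau^{1/6}$.

On $S_t$, \eqref{eta} gives $|\D\rho_t^r|\le Cr^{-5/4}$, and so $|\tilde\rho_t-\rho_t^r|\le C\tau^{1/6}$. For small $\tau$, therefore, $0<\tilde\rho_t<M$ and $m(\tilde\rho_t)=(1+O(\tau^{1/6}))\,m(\rho^r_t)$ on $S_t$. Moreover $\eta_r*m[\rho_t]\le C(1+\rho_t^r)\le C$ on $S_t$. By the Cauchy--Schwarz inequality and \eqref{eta},
\[
\int_{S_t}(\eta_r*|J_t|)^2\le C\Ac(\rho_t,J_t),\qquad\tau^2\int_{S_t}|\dv J_t^r|^2\le C\tau^{1/3}\Ac(\rho_t,J_t).
\]
Expanding the square in the action on $S_t$, and using Lemma \ref{lem:T}, we get
\[
\Ac(\tilde\rho_t,\tilde J_t)\le\Ac(\rho_t,J_t)+2\mathcal L_\xi(\rho^r_t,J^r_t)+C\tau^{1/6}\big(1+\Ac(\rho_t,J_t)\big).
\]
Set $\tilde v=\tilde\rho_\tau$. The new path starts at $T_rv_0$, and $\Wm(v_0,T_rv_0)\le C\tau^{4/3}\mathcal K^{1/2}$. The triangle inequality gives the first estimate.

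For the second, write $\tilde v=T_rv_1-\tau\psi$ with $\psi=\dv(\beta(v_1^r)\xi)$. On $S_\tau$ we have $|\D v^r_1|^2\le C\eta_r*(|\D v_1|^2/v_1)$. Hence $\|\psi\|_{H^1}^2\le C\mathcal K$ by \eqref{LV}. Only values of $G$ in a fixed compact subset of $(0,M)$ are affected by the perturbation, so Taylor's formula gives
\[
\En[\tilde v]\le\En[T_rv_1]+\tau\mathcal N_\xi(v_1^r)+C\tau^2\mathcal K .
\]
Lemma \ref{lem:T} concludes the proof, since $r^2=\tau^{4/3}$.
\end{proof}

\subsection{$H^2$-regularity and convergence}
The metric slope is
$|\partial\En|(v)=\limsup_{\Wm(w,v)\to0}(\En[v]-\En[w])_+/\Wm(v,w)$.

\begin{lemma}\label{lem:slope}
If $\En[v]<\infty$, then $\Dis[v]\le|\partial\En|(v)$.
\end{lemma}

\begin{proof}
Assume that the slope is finite. For $s>0$, the function $v_s=\mathbf S^sv$ is smooth and takes values in a compact subset of $(0,M)$. The convexity of $G_0$ and the continuity of $\int H$ in $L^2$ give $\limsup_{s\downarrow0}\En[v_s]\le\En[v]$. Put $a(s)=s^{-1}\int_0^s\|\Delta v_t\|_2^2\dd t<\infty$. By \eqref{G} and \eqref{LV},
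\[
\En[v]-\En[v_s]\ge s\big(a(s)-C(1+a(s)^{1/2})\big).
\]
The path $(v_t,-\D v_t)$ gives
\[
\Wm(v,v_s)^2\le s\int_0^s\Fi[v_t]\dd t\le Cs^2(1+a(s)^{1/2}),
\]
which tends to zero since $s\,a(s)\le C$. The finiteness of the slope now forces $a(s)$ to stay bounded as $s\downarrow0$. Hence $v\in\Hn$.

Apply Lemma \ref{lem:var} to the constant path at $v$, with $J=0$. As $\tau\downarrow0$,
\[
\limsup\frac{\Wm(v,\tilde v)}\tau\le\big\|\beta(v)\xi/\sqrt{m(v)}\big\|_2,\qquad\liminf\frac{\En[v]-\En[\tilde v]}\tau\ge-\mathcal N_\xi(v).
\]
So \eqref{dual} holds with the constant $|\partial\En|(v)$.
\end{proof}

The set $\{v\in X:\En[v]\le\En[u_0],\ \Wm(v,u_0)<\infty\}$ is a complete metric space. Its closed balls are compact in $L^2$, and both $\En$ and $\Wm$ are lower semicontinuous in $L^2$. We may therefore use the following results of \cite[Corollary 2.2.2, Lemmas 3.1.3 and 3.2.2, Corollary 3.3.4]{AGS}.

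The scheme is solvable. With $W_n=\Wm(u^{n-1}_\tau,u^n_\tau)$, one has $|\partial\En|(u_\tau^n)\le W_n/\tau$. There are an interpolant $\tilde u_\tau$ and a function $\Gamma_\tau\ge|\partial\En|(\tilde u_\tau)$ such that, for $i<j$,
\begin{equation}\label{DG}
\En[u_\tau^j]+\sum_{n=i+1}^j\frac{W_n^2}{2\tau}+\frac12\int_{i\tau}^{j\tau}\Gamma_\tau^2\dd t=\En[u_\tau^i].
\end{equation}
Along a subsequence, $\bar u_\tau(t)$ and $\tilde u_\tau(t)$ converge in $L^2$, for every $t$, to a curve $u\in{\rm AC}^2_\loc$ with $u(0)=u_0$. Moreover $\En[\bar u_\tau(t)]\to\varphi(t)\ge\En[u(t)]$ for every $t$, and $\varphi(0)=\En[u_0]$.

The energy bound gives weak convergence in $H^1$, and weak continuity of $u$ in $H^1$. Lemma \ref{lem:slope} and \eqref{DG} give $\int_0^\infty\Dis[\bar u_\tau]^2\le C$. By Lemma \ref{lem:H2}, $\bar u_\tau$ is bounded in $L^3(0,T;H^2)$, and interpolation gives strong convergence in $L^2(0,T;H^1)$.

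By Fatou's lemma, $\int_0^\infty\Dis[u]^2\le C$, and for a.e.\ $t$ the numbers $\Dis[\bar u_\tau(t)]$ are bounded along a further subsequence depending on $t$. Lemma \ref{lem:cont} then shows that $\varphi(t)=\En[u(t)]$ for a.e.\ $t$. This proves (a).

\subsection{Weak formulation and energy inequality}
On each interval $[(n-1)\tau,n\tau]$, join $u^{n-1}_\tau$ to $u^n_\tau$ by a path with mean action $a_n^2\le(1+\tau)W_n^2/\tau^2$. The concatenated path $(\rho_\tau,J_\tau)$ has bounded total action, and $\rho_\tau(t)\rightharpoonup u(t)$ for every $t$. By Lemma \ref{lem:paths}, after a further extraction, $J_\tau\rightharpoonup\sqrt{m(u)}\,\ww$, and $u$ solves the continuity equation with this flux. We show that $\ww=\jj[u]$.

Fix $\beta\in C_c^\infty(0,M)$ and $\xi\in C^\infty_c((0,T)\times\mathcal O;\R^d)$. Let $\xi_\tau(t)=\xi(n\tau)$ on the $n$th interval. For small $\tau$ this vanishes on the first interval. On each later interval we use the competitor from Lemma \ref{lem:var} in \eqref{jko}, and we sum the resulting inequalities. Since $\sum_n\tau\mathcal K_n$ is bounded, we obtain
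\begin{equation}\label{EL}
0\le\int_0^T\big(\mathcal L_{\xi_\tau}(\rho^r_\tau,J^r_\tau)+\mathcal N_{\xi_\tau}(\bar u_\tau^r)\big)\dd t+C\tau^{1/6}.
\end{equation}

The functions $\bar u^r_\tau$ converge to $u$ weakly in $L^2(0,T;H^2(\mathcal O))$ and strongly in $L^2(0,T;H^1(\mathcal O))$. Hence the second term converges to $\int_0^T\mathcal N_\xi(u)$.

For the first term, the continuity equation gives, on the $n$th interval,
\[
\|\rho^r_\tau(t)-\bar u_\tau^r(t)\|_{L^1(\mathcal O)}\le Cr^{-1}\tau a_n=C\tau^{1/3}a_n .
\]
So $\rho_\tau^r\to u$ in $L^1((0,T)\times\mathcal O)$, and $\sqrt{m(\rho^r_\tau)}\to\sqrt{m(u)}$ in $L^2$. By Lemma \ref{lem:T}, $J^r_\tau=\sqrt{m(\rho_\tau^r)}\,\ww_\tau$ with $\ww_\tau$ bounded in $L^2$. Every weak limit of $\ww_\tau$ therefore agrees with $\ww$ on $\{m(u)>0\}$. Since $\beta/\sqrt m$ is bounded and continuous, we can pass to the limit in \eqref{EL}:
\[
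0\le\int_0^T\Big(\int\frac{\beta(u)}{\sqrt{m(u)}}\,\xi\cdot\ww+\int\frac{\beta(u)^2}{2m(u)}|\xi|^2+\mathcal N_\xi(u)\Big)\dd t .
\]
Replace $\xi$ by $\pm\eps\xi$, divide by $\eps$ and let $\eps\downarrow0$. Comparison with \eqref{defj} gives $\ww=\jj[u]$. Proposition \ref{prop:L1} now yields \eqref{flux} and the regularity in (b). An integration by parts gives \eqref{weak}.

Finally, take $i=\lceil s/\tau\rceil$ and $j=\lceil t/\tau\rceil$ in \eqref{DG}. By Lemma \ref{lem:paths}, the lower limit of the sum is at least $\frac12\int_s^t\|\ww\|_2^2=\frac12\int_s^t\Dis[u]^2$. By Lemmas \ref{lem:slope} and \ref{lem:H2} and Fatou's lemma, the same holds for the term with $\Gamma_\tau$. Thus
\begin{equation}\label{phi}
\varphi(t)+\int_s^t\Dis[u]^2\le\varphi(s)\qquad(0\le s\le t).
\end{equation}
This implies (c), and Theorem \ref{thm1} is proved.\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s5}

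\subsection{The estimate for the mobility weight}
Assume \eqref{Minf}. If $M=\infty$ and $d\ge2$, put $\hat m=m$ and $s_*=1$. Otherwise, put $\hat m=m$ on $(0,s_*]$ and $\hat m(s)=m(s_*)s/s_*$ for $s\ge s_*$. Here $s_*=M/2$ if $M<\infty$. If $M=\infty$ and $d=1$, then $s_*$ is an upper bound for all functions in the sublevel of $\En$ under consideration. In every case $\hat m(s)/s$ is non-increasing. Define
\[
\Lambda(s)=\int_s^\infty\frac{\mathrm dr}{\sqrt r\,\hat m(r)},\qquad\gamma=\frac1{\hat m\Lambda^2}.
\]
If $m(s)=s^\alpha$ and $d\ge2$, then $\gamma$ is a multiple of $s^{\alpha-1}$.

\begin{proposition}\label{prop:bernis}
If $v$ has finite dissipation, then
\begin{equation}\label{bernis}
\int\gamma(v)\big(Q^3+q|\D^2v|^2\big)\le C\big(1+\Dis[v]^2\big).
\end{equation}
If $M<\infty$, the same holds for the reflected quantities.
\end{proposition}

\begin{proof}
First replace $\hat m$ by $\min\{\hat m,s/\delta\}$ in the definitions of $\Lambda$ and $\gamma$, keeping the notation. For small $\delta$ this changes nothing on $[s_*,\infty)$. The function $k=1/(\sqrt s\,\Lambda)$ is now bounded. The monotonicity of $\hat m(s)/s$ gives $\Lambda\ge2\sqrt s/\hat m$, and so
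\[
\sigma=\frac{2\sqrt s}{\hat m\Lambda}\in(0,1],\qquad k\sigma=2\gamma,\qquad k^2p^2=2\gamma\hat mq,\qquad\frac{kp^2}\sigma=\hat mq .
\]
Apply Lemma \ref{lem:master} with $A(t)=\min\{t,N\}$, and call the left-hand side $\mathcal Y$. Then
\begin{equation}\label{Y}
\mathcal Y\le C\int A(Q)\frac{kp}{\sqrt m}\,\hh+C\int\hat m\,QA(Q).
\end{equation}

\emph{The first integral.} Where $\hat m(v)\le m(v)$, we have $A(Q)^2k^2p^2/m\le2\gamma A(Q)Q^2$. This region contributes at most $CK\mathcal Y^{1/2}$, and it is all of $\Omega$ if $M=\infty$.

Let $M<\infty$. On $\{v>M/2\}$, both $k$ and $\gamma$ are positive constants, and $p^2/m(v)=2q^*v^*/m^*(v^*)$. For $s\le M/2$ we have $s/m^*(s)\le C$. We also have $\gamma^*(s)\ge k^*(s)^2s/m^*(s)\ge c\,s/m^*(s)$, since $k^*$ is non-increasing. Distinguishing the cases $q^*\le Q$ and $q^*>Q$ gives
\[
A(Q)^2p^2/m\le C\big(A(Q)Q^2+\gamma^*A(q^*)(q^*)^2\big).
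\]
So the first integral is at most $CK(\mathcal Y+\mathcal Y^*)^{1/2}$.

\emph{The second integral.} If $M<\infty$ or $d=1$, it is at most $C\|Q\|_2^2\le CK^2$. Otherwise, $\gamma(s)$ is comparable to $s^{\alpha-1}$ for $s\ge1$. With $F=v^{1+\alpha}A(v)$, distinguishing $v\le\eps Q$ and $v>\eps Q$ gives
\[
\int\hat m\,QA(Q)\le CK^2+C\eps\mathcal Y+C_\eps\|F\|_1 .
\]
Moreover $F\in W^{1,1}$, and
\[
|\D F|\le3v^\alpha A(v)\sqrt{2vq}\le C\big(p+F+\gamma A(q)q^2\big).
\]
By \eqref{tail}, $\|F\|_1\le C_R+CR^{-1/d}\mathcal Y$ for all large $R$. We choose $\eps$ small and then $R$ large.

Insert these bounds in \eqref{Y}, and add the reflected inequality if $M<\infty$. This gives $\mathcal Y\le CK^2$, and likewise for $\mathcal Y^*$, uniformly in $N$ and $\delta$. Fatou's lemma yields \eqref{bernis}.
\end{proof}

\subsection{The chain rule for truncated energies}
Let $(v,\ww)$ be as in Theorem \ref{thm2}, and put $J=\sqrt{m(v)}\,\ww$. Then $v\in C([0,T];L^2)\cap L^3(0,T;H^2)$ and $J\in L^2(0,T;L^{4/3})$. The integrand in \eqref{bernis} is integrable in space and time.

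Let $\Theta\in C^2(0,M)$ have compactly supported second derivative. We claim that for $\phi\in C^1(\overline\Omega)$ the function $t\mapsto\int\phi\,\Theta(v)$ is absolutely continuous, with
\begin{equation}\label{renorm}
\frac{\mathrm d}{\mathrm dt}\int\phi\,\Theta(v)=\int J\cdot\D\big(\phi\,\Theta'(v)\big).
\end{equation}
Indeed, let $v^\delta$ and $J^\delta$ be the time averages over $(t,t+\delta)$. Then $v^\delta\in C^1_t(L^2)$ and $v^\delta(t)\in X\cap\Hn$. By \eqref{LV}, $\D\Theta'(v^\delta)$ is bounded in $L^4$ in space and time. So $\phi\,\Theta'(v^\delta)$ is an admissible test function, and \eqref{renorm} holds for $(v^\delta,J^\delta)$. In the limit, $J^\delta\to J$ strongly in $L^{4/3}$ and $\D(\phi\,\Theta'(v^\delta))$ converges weakly in $L^4$. This proves the claim.

Now let $\vartheta\in C^{1,1}(0,M)$ have compact support, with $0\le\vartheta\le1$. Take $\Theta'=\vartheta$ and $z=\Theta(v)$. Then $z(t)\in\Hn$ for a.e.\ $t$, and $\Delta z=\vartheta f+\vartheta'p^2$. On the support of $\vartheta$, the weight $\gamma$ is bounded below, and $m$, $1/m$ and $G''$ are bounded. By \eqref{bernis} and \eqref{g},
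\[
\Delta z\in L^2(0,T;H^1)\cap L^3((0,T)\times\Omega),\qquad\vartheta(v)J\in L^2,\qquad\vartheta'(v)J\cdot\D v\in L^{3/2}.
\]
By \eqref{renorm}, $t\mapsto\mathbf S^hz(t)$ is absolutely continuous in $H^1$, and
\[
\frac{\mathrm d}{\mathrm dt}\frac12\|\D\mathbf S^hz\|_2^2=-\int\Big(\vartheta J\cdot\D\mathbf S^{2h}\Delta z+\vartheta'(J\cdot\D v)\,\mathbf S^{2h}\Delta z\Big).
\]
The heat semigroup is contractive and strongly continuous on both $H^1$ and $L^3$. We may therefore integrate between any two times and let $h\downarrow0$. The result is
\[
\frac{\mathrm d}{\mathrm dt}\frac12\int\vartheta(v)^2p^2=-\int J\cdot\D(\vartheta\Delta z)=-\int J\cdot(\vartheta^2g+R_\vartheta)
\]
in integrated form, where
\[
R_\vartheta=2\vartheta\vartheta'\big(f\,\D v+\D^2v\,\D v\big)+(\vartheta\vartheta')'p^2\,\D v .
\]

Define $G_\vartheta$ by $G_\vartheta''=\vartheta^2G''$, with the same value and derivative as $G$ at $s_0$. Put $\En_\vartheta[v]=\int(\frac12\vartheta(v)^2p^2+G_\vartheta(v))$. Adding \eqref{renorm} for $\Theta=G_\vartheta$ and $\phi=1$, we obtain for all $s\le t$
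\begin{equation}\label{trunc}
\En_\vartheta[v(t)]-\En_\vartheta[v(s)]=-\int_s^t\!\!\int\Big(\vartheta(v)^2\,\ww\cdot\jj+\sqrt{m(v)}\,\ww\cdot R_\vartheta\Big).
\end{equation}

\subsection{End of the proof of Theorem \ref{thm2}}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $L$ take
\[
\vartheta(s)=\chi\Big(\frac{\Lambda(s)}L\Big)\,\chi\Big(\frac{\Lambda^*(M-s)}L\Big)\quad\text{if }M<\infty,\qquad
\vartheta(s)=\chi\Big(\frac{\Lambda(s)}L\Big)\,\chi\Big(\frac sL\Big)\quad\text{if }M=\infty .
\]
Condition \eqref{C} says that $\Lambda(0+)=\infty$, and that $\Lambda^*(0+)=\infty$ if $M<\infty$. So $\vartheta$ has compact support in $(0,M)$. As $L\to\infty$, it is eventually equal to $1$ on every compact subset.

In the lower transition zone $\{L\le\Lambda\le2L\}$ we have $0\le sm'\le m$, and hence $|s\Lambda''|\le C|\Lambda'|$. Therefore
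\[
|s\vartheta'|+|s^2\vartheta''|\le C\sigma,\qquad\text{where }\ \sigma=\frac{2\sqrt s}{m\Lambda}\le1 .
\]
Since $m\sigma^2/s=4\gamma$, it follows that in this zone
\begin{equation}\label{R}
m(v)|R_\vartheta|^2\le C\gamma(v)\,q\,\big(|\D^2v|^2+q^2\big).
\end{equation}
If $M<\infty$, the reflected bound holds in the upper transition zone. If $M=\infty$ and $d\ge2$, then \eqref{R} also holds on $\{L\le v\le2L\}$, because $m(s)/s\le C\gamma(s)$ for $s\ge1$. If $M=\infty$ and $d=1$, that set is empty for large $L$. Outside the transition zones $R_\vartheta=0$.

By \eqref{bernis} and dominated convergence, $\sqrt{m(v)}\,R_\vartheta\to0$ in $L^2((0,T)\times\Omega)$. Also $\En_\vartheta[v(t)]\to\En[v(t)]$ for every $t$. This is again dominated convergence, since \eqref{G} gives $\int_{s_0}^s(s-r)|G''(r)|\dd r\le G(s)+C(1+s^2)$. Passing to the limit in \eqref{trunc} proves \eqref{chain}.

Let $u$ be a limit from Theorem \ref{thm1}. Taking $\ww=\jj[u]$ gives equality in \eqref{edi} for all $s\le t$. Then \eqref{phi} with $s=0$ gives $\varphi(t)=\En[u(t)]$ for every $t$. The Dirichlet part and the potential part of $\En$ are both lower semicontinuous. Hence convergence of the energies upgrades weak convergence in $H^1$ to strong convergence. This proves that $\bar u_\tau(t)\to u(t)$ in $H^1$, and that $u\in C([0,\infty);H^1)$.

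Finally, $|u'|\le\Dis[u]$ by the definition of $\Wm$. Applying \eqref{chain} with the flux from the last part of Lemma \ref{lem:paths} gives $\Dis[u]^2\le|u'|\,\Dis[u]$. So $|u'|=\Dis[u]$ a.e.\qed

\subsection{Proof of Theorem \ref{thm3}}
By reflection we may assume that the first integral in \eqref{C} is finite. Equivalently, $1/m(x^2)$ is integrable near $x=0$. Let
\[
v_0(x)=c\,(2+\operatorname{sign}x)(1-\cos\pi x),\qquad0<6c<M .
\]
Then $v_0\in\Hn$ vanishes only at $0$, where $v_0''$ jumps by $2c\pi^2$. Let $\psi\in C_c^\infty(-1,1)$ equal $1$ near $0$. Put $J(x)=\psi(x/\eps)$ and $v(t)=v_0-tJ'$.

Since $J'$ vanishes near $0$, there is $T=T(\eps)>0$ such that for $0\le t\le T$ we have $v_0/2\le v(t)<M$, and $|\partial_x^3v(t)|\le C$ on $\{x\ne0\}$, with $C$ independent of $\eps$. Definition \ref{def} does not see the jump at $0$. Therefore $\jj=\sqrt{m(v)}\,\partial_x^3v$ and $\Dis[v(t)]\le C$. The field $\ww=J/\sqrt{m(v)}$ satisfies
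\[
\|\ww(t)\|_2^2\le C\int_0^\eps\frac{\mathrm dx}{m(x^2)}\to0\qquad(\eps\downarrow0).
\]
On the other hand, integration by parts on each side of $0$ gives
\[
\frac{\mathrm d}{\mathrm dt}\En[v(t)]=\int\partial_x^2v\;J'=-2c\pi^2-\int\ww\,\jj .
\]
For small $\eps$ we have $\Dis[v(t)]\,\|\ww(t)\|_2<c\pi^2$, and the claim follows.\qed

\appendix
\section{Two inequalities for $H^2$ functions}
The first inequality is a version of the estimate of Lions and Villani \cite{LV}. Neither lemma requires $\Omega$ to be convex.

\begin{lemma}\label{lem:LV}
If $0\le v\in\Hn$, then $\|q\|_2\le C_d\|\D^2v\|_2$.
\end{lemma}

\begin{proof}
For smooth positive $v$, the identity $\int\dv(q\,\D v)=0$ reads $2\int q^2=\int q(f+2v_{\nu\nu})$. Apply the Cauchy--Schwarz inequality. In general, approximate $v$ in $H^2$ by $\mathbf S^hv+h$ and use Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:bochner}
Let $v\in\Hn$, and let $\xi=a(v,p)\D v\in H^1$ with $a$ bounded and continuous. Then
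\[
\Big|\int\big(\Delta v\,\dv\xi-\D^2v:\D\xi\big)\Big|\le C\|\xi\cdot\D v\|_{W^{1,1}} .
\]
\end{lemma}

\begin{proof}
Let $w\in\Hn$ be smooth, and let $\xi\in H^1$ be tangent to $\partial\Omega$. Differentiating $\nn\cdot\D w=0$ along $\xi$ gives $\nn\cdot\D^2w\,\xi=-\D w\cdot(\D\nn)\xi$ on the boundary. Two integrations by parts then yield
\[
\int\big(\Delta w\,\dv\xi-\D^2w:\D\xi\big)=\int_{\partial\Omega}\D w\cdot(\D\nn)\xi .
\]
By density this holds for $w=v$. The trace of our field $\xi$ is parallel to that of $\D v$. It is therefore tangent, and the boundary integrand is bounded by $C|\xi\cdot\D v|$. The trace theorem in $W^{1,1}$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{Be} F. Bernis, Integral inequalities with applications to nonlinear degenerate parabolic equations, in \emph{Nonlinear problems in applied mathematics}, SIAM, 1996.
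\bibitem{BF} F. Bernis, A. Friedman, Higher order nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 83 (1990).
\bibitem{BDGG} M. Bertsch, R. Dal Passo, H. Garcke, G. Gr\"un, The thin viscous flow equation in higher space dimensions, \emph{Adv. Differential Equations} 3 (1998), 417--440.
\bibitem{BK} H. Brezis, D. Kinderlehrer, The smoothness of solutions to nonlinear variational inequalities, \emph{Indiana Univ. Math. J.} 23 (1974).
\bibitem{DGG} R. Dal Passo, H. Garcke, G. Gr\"un, On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions, \emph{SIAM J. Math. Anal.} 29 (1998).
\bibitem{DNS} J. Dolbeault, B. Nazaret, G. Savar\'e, A new class of transport distances between measures, \emph{Calc. Var. Partial Differential Equations} 34 (2009).
\bibitem{EG} C. M. Elliott, H. Garcke, On the Cahn--Hilliard equation with degenerate mobility, \emph{SIAM J. Math. Anal.} 27 (1996).
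\bibitem{GHL} M. I. Gau, K. Hopf, M. Liero, Dissipative solutions for viscoelastic phase separation with degenerate mobility: a dynamic transport approach, arXiv:2610.11034.
\bibitem{GST} U. Gianazza, G. Savar\'e, G. Toscani, The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009).
\bibitem{Gr} G. Gr\"un, On Bernis' interpolation inequalities in multiple space dimensions, \emph{Z. Anal. Anwendungen} 20 (2001), 987--998.
\bibitem{HHL} G. Heinze, K. Hopf, M. Liero, Dissipative solutions for fibred Wasserstein gradient flows of Cahn--Hilliard-type energies, arXiv:2610.23718.
\bibitem{KL} M. Kroemer, T. Laux, The Hele-Shaw flow as the sharp interface limit of the Cahn--Hilliard equation with disparate mobilities, arXiv:2111.14505.
\bibitem{LN} C. Lienstromberg, K. Nik, Bernis estimates for higher-dimensional doubly-degenerate non-Newtonian thin-film equations, arXiv:2412.15883.
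\bibitem{LV} P.-L. Lions, C. Villani, R\'egularit\'e optimale de racines carr\'ees, \emph{C. R. Acad. Sci. Paris S\'er. I} 321 (1995).
\bibitem{LM} S. Lisini, A. Marigonda, On a class of modified Wasserstein distances induced by concave mobility functions defined on bounded intervals, \emph{Manuscripta Math.} 133 (2010).
\bibitem{LMS} S. Lisini, D. Matthes, G. Savar\'e, Cahn--Hilliard and thin film equations with nonlinear mobility as gradient flows in weighted-Wasserstein metrics, \emph{J. Differential Equations} 253 (2012), 814--850.
\bibitem{MP} D. Matthes, V. Pazukhina, Solutions to fourth order degenerate parabolic equations obtained via weighted energy dissipation, arXiv:2609.05293.
\bibitem{Mu} K. Murai, The evolution variational inequality for weighted Wasserstein metrics in non-convex bounded domains, arXiv:2605.13420.
\end{thebibliography}

\end{document}
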